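\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{\Alph{lemma}}

\begin{document}

\title{Product decompositions in finite simple groups by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liebeck, Nikolov and Shalev proved their conjecture on products of
conjugates of a subset in two cases: large subsets of simple groups of Lie
type of bounded rank, and bounded subsets of all finite simple groups. We give
short proofs of both theorems, the first with the optimal linear bound.
Neither the Product Theorem nor any estimate for character ratios is needed.
\end{abstract}

This paper concerns the following statement, put forward by Liebeck, Nikolov
and Shalev in \cite{LNS}. Throughout, simple groups are finite and
non-abelian, and logarithms are to base $2$.

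\medskip
\noindent{\bf Conjecture } {\it For some absolute constant $c$, every simple
group $G$ can be written as a product of at most $c\log|G|/\log|A|$ conjugates
of any given subset $A$ with $|A|\ge2$.}
\medskip

Two theorems are proved in \cite{LNS}. The first gives the bound
$\max(3,(\log|G|/\log|A|)^{c(r)})$ for groups of Lie type of rank $r$. It rests
on the Product Theorem \cite{BGT,PS} and on the generation results of
\cite{HLS}. The second gives the bound $c\log|G|$ for all simple groups, and
combines \cite{HLS} with the decompositions in \cite{LNS0,LNS1,Nik}. Gill,
Pyber, Short and Szab\'o \cite{GPSS} improved the first bound to
$c(r)\log|G|/\log|A|$, again using the Product Theorem. The whole conjecture
has since been proved by Gill, Lifshitz, Pyber and Szab\'o \cite{GLPS} and
Lifshitz \cite{Lif}, using deep character bounds. For groups of Lie type,
\cite[Section 5]{Lif} also yields a quick route to the two original theorems,
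but there the growth comes from Gluck's theorem on character ratios \cite{Gl}.

Here we prove the two theorems of \cite{LNS} without any of these results. We
start from an alternative found in \cite{GLPS} and in the work of Dona
\cite{Do}: either a set grows when multiplied by a suitable conjugate of $A$,
or it gives rise to a dense subset of a conjugacy class. Both papers apply this
in large rank, and in bounded rank quote consequences of the Product Theorem.
Our main observation is that the alternative settles the bounded rank case
directly. For the second theorem we write $G$ as a product of two-element sets,
each of which can be handled inside a subgroup of bounded rank.

We use the classification of the simple groups, the standard structure of the
groups of Lie type \cite{Ca,KL}, Frobenius's formula for products of
commutators, and the following two facts, which are also used in \cite{LNS}. By
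a quasisimple group of Lie type we mean a quasisimple central quotient of a
universal group of Lie type, twisted or untwisted.

\begin{itemize}
\item[(F1)] For each $r$ there is $\delta=\delta(r)\in(0,1)$ such that, if $G$
is quasisimple of Lie type of rank at most $r$, then $\chi(1)\ge|G|^\delta$ for
every nontrivial irreducible complex character $\chi$ of $G$ (Landazuri and
Seitz; see \cite[5.3.9]{KL}).
\item[(F2)] If all nontrivial irreducible characters of a finite group $G$ have
degree at least $|G|^\delta$, then $Y^3=G$ for every subset $Y$ with
$|Y|>|G|^{1-\delta/3}$ (the Gowers trick, \cite[Corollary 1]{NP}).
\end{itemize}

Call a set $uAv$, with $u,v\in G$, a {\it translate} of $A$. A product of $N$
translates of $A$ has the form $A^{g_1}\cdots A^{g_N}h$. So it is always enough
to cover $G$ by a product of translates. For $x\in G$ we write $K(x)$ for the
set consisting of $1$ and all conjugates of $x$ and $x^{-1}$.

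We begin with \cite[Theorem 1]{LNS}, together with its sharpening in
\cite{GPSS}.

\begin{theorem}\label{rank}
For each $r$ there are constants $c,c'$ with the following property. Let $G$ be
a simple group of Lie type of rank $r$, let $A\subseteq G$ with $|A|\ge2$, and
put $\lambda=\log|G|/\log|A|$. Then $G$ is a product of at most $c\lambda$
conjugates of $A$, and also of at most $\max(3,\lambda^{c'})$ conjugates of $A$.
\end{theorem}

We need two lemmas. The first is known, even with $k$ linear in $r$
\cite{EGH}. The crude form below follows by counting the factors in Tits's
proof of simplicity \cite{Ti}.

\begin{lemma}\label{cover}
For each $r$ there is $k=k(r)$ such that $K(x)^k=G$ whenever $G$ is quasisimple
of Lie type of rank at most $r$ and $x\in G$ is non-central.
\end{lemma}

\begin{proof}
Put $t=\lceil1/\delta\rceil$. By Frobenius's formula, the number of ways to
write $g\in G$ as $[a_1,b_1]\cdots[a_t,b_t]$ is
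$|G|^{2t-1}\sum_\chi\chi(g)/\chi(1)^{2t-1}$, summed over the irreducible
characters. The trivial character contributes $1$ to the sum. By (F1), the
others contribute at most $|G|^{-2\delta t}\sum_\chi\chi(1)^2<1$ in absolute
value. Hence every element of $G$ is a product of $t$ commutators.

Let $K=K(x)$, let $B$ be a Borel subgroup and let $W$ be the Weyl group. As $K$
is a normal subset, each $K^jB$ is a union of $(B,B)$-double cosets. As $K$
generates $G$, these unions increase strictly until they reach $G$. There are
$|W|$ double cosets, so $G=K^{|W|}B$.

Now suppose that $G=K^jM$ for a subgroup $M$. For $s,s'\in K^j$ and $a,b\in M$
we have $[sa,s'b]\in K^{4j}[a,b]$, since $K$ is normal and symmetric. Therefore
$G=K^{4tj}M'$. Applying this along the derived series of the soluble group $B$,
of length $d$ say, we get $G=K^{(4t)^d|W|}$. Each of $t,d,|W|$ is bounded in
terms of $r$.
\end{proof}

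For any single simple group $G$, the bound in (F1) holds for some $\delta>0$,
and $K(x)^{|G|}=G$ for all $x\ne1$. So finitely many further simple groups,
such as the Tits group, may be included in (F1) and Lemma \ref{cover}.

The second lemma is the alternative mentioned above. Part (i) is a form of
\cite[Lemma 3.3]{GLPS}, and part (ii) is akin to the covering argument in
\cite[Section 4]{Do}.

\begin{lemma}\label{count}
Let $X,A$ be non-empty subsets of a finite group $G$. For $z\in G$, let $p(z)$
be the probability that $xz^g\in X$, where $x\in X$ and $g\in G$ are uniform
and independent.
\begin{itemize}
\item[\rm(i)] If $p(z)\le\theta$ for all $z\ne1$, then for some $g\in G$,
\[ |XA^g|\ge\frac{|X||A|}{1+\theta(|A|-1)}. \]
\item[\rm(ii)] If $K(z)^k=G$, then some product of $k$ translates of $X$ has at
least $p(z)^k|G|$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $p(z)$ is the mean of $|Xz^g\cap X|/|X|$ over $g\in G$. So $p$ is a
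class function with $p(1)=1$ and $p(z^{-1})=p(z)$.

(i) Let $e(g)$ be the number of solutions of $xa^g=yb^g$ with $x,y\in X$ and
$a,b\in A$. The equation says that $y=x(ab^{-1})^g$, so the mean of $e(g)$ is
\[ |X|\sum_{a,b\in A}p(ab^{-1})\le|X||A|\bigl(1+\theta(|A|-1)\bigr). \]
By the Cauchy--Schwarz inequality, $|XA^g|\ge|X|^2|A|^2/e(g)$. Take $g$ with
$e(g)$ least.

(ii) Choose $x_1,\dots,x_k\in X$ and $g_1,\dots,g_k\in G$ uniformly and
independently, and put $X_i=g_ix_i^{-1}Xg_i^{-1}$. A given $s\in K(z)$ lies in
$X_i$ with probability $p(s)\ge p(z)$. Any given element of $G$ can be written
as $s_1\cdots s_k$ with $s_i\in K(z)$, and so lies in $X_1\cdots X_k$ with
probability at least $p(z)^k$. Thus the expected size of $X_1\cdots X_k$ is at
least $p(z)^k|G|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Take $\delta$ from (F1) and $k$ from Lemma \ref{cover}, and put
$\epsilon=\delta/(3k)$. For integers $a\ge2$, the number
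$a/(1+a^{-\epsilon}(a-1))$ exceeds both $1$ and $a^\epsilon/2$. So it is at
least $a^\eta$, for some $\eta\in(0,1]$ depending only on $r$.

Let $j$ be maximal such that some product $X$ of $j$ conjugates of $A$ has
$|X|\ge|A|^{\eta j}$. Then $1\le j\le\lambda/\eta$. By maximality,
$|XA^g|<|X||A|^\eta$ for all $g$, so Lemma \ref{count}(i) gives $z\ne1$ with
\[ p(z)>|A|^{-\epsilon}\ge|G|^{-\epsilon}. \]
By Lemmas \ref{cover} and \ref{count}(ii), some product $Y$ of $k$ translates
of $X$ has $|Y|>|G|^{1-\delta/3}$. By (F2), $Y^3=G$. Hence $G$ is a product of
$3kj\le c\lambda$ conjugates of $A$, where $c=3k/\eta$.

For the last assertion, put $\lambda_0=(1-\delta/3)^{-1}>1$. If
$\lambda<\lambda_0$, then $A^3=G$ by (F2). Otherwise $c\lambda\le\lambda^{c'}$
with $c'=1+\log c/\log\lambda_0$.
\end{proof}

In particular, the decompositions into subgroups in \cite[Corollary 2]{LNS},
which are deduced there from this theorem, do not depend on the Product
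Theorem.

\medskip
We turn to \cite[Theorem 3]{LNS}, in which the rank is unrestricted.

\begin{theorem}\label{all}
For some absolute constant $c$, every simple group $G$ is a product of at most
$c\log|G|$ conjugates of any given subset $A$ with $|A|\ge2$.
\end{theorem}

Call a product $\{1,v_1\}\cdots\{1,v_m\}$ a {\it cube} of {\it length} $m$ with
{\it entries} $v_i$. The next lemma is a weak form of a result of Babai and
Erd\H{o}s \cite{BE}, with the usual greedy proof.

\begin{lemma}\label{cube}
Every finite group $L$ is a cube of length $\lceil2\log|L|\rceil$.
\end{lemma}

\begin{proof}
If $X$ misses a proportion $\mu$ of $L$, then the proportion missed by
$X\{1,v\}$ has mean $\mu^2$ over $v\in L$. Starting from $\{1\}$, we obtain a
cube of length $m$ missing a proportion at most $(1-1/|L|)^{2^m}$. This is less
than $1/|L|$ once $2^m\ge|L|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
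After translating $A$ we have $1,x\in A$ with $x\ne1$. For $s\in K(x)$, the set
$\{1,s\}$ lies in a translate of $A$, because $\{1,x^{-1}\}=x^{-1}\{1,x\}$.
Also $\{1,s_1\cdots s_k\}\subseteq\{1,s_1\}\cdots\{1,s_k\}$. It therefore
suffices to prove, with absolute implied constants, that
\begin{equation}\tag{$*$}
\text{$G$ is a cube of length $O(\log|G|)$ with entries in $K(x)^{O(1)}$.}
\end{equation}
For groups of bounded order or bounded Lie rank, this is immediate from Lemmas
\ref{cover} and \ref{cube}. There remain the alternating groups of degree
$n\ge10$ and the classical groups of dimension $n\ge24$. In both cases we
follow \cite{LNS} in passing from $x$ to a commutator
\[ u=[x,y]=x^{-1}x^y=(y^{-1})^xy\in K(x)^2 . \]

Suppose first that $G=A_n$. Take for $y$ a $3$-cycle not commuting with $x$.
Then $u\ne1$, and $u$ moves at most $6$ points. Any $v\in G$ moving at most $4$
points lies together with $u$ in a subgroup $A_{10}$, so
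$v\in K(u)^{|A_{10}|}\subseteq K(x)^{O(1)}$. It remains to write $A_n$ as a
cube of length $O(n\log n)$ with such entries $v$.

We recall the argument behind the Bene\v{s} network \cite{Be}. Let
$m=\lfloor n/2\rfloor$ and $P=\{1,\dots,m\}$, and let $M$ be the group generated
by the $m$ commuting transpositions $(i,i+m)$, $i\in P$. Given $g\in S_n$, the
pairs $\{i,i+m\}$ and their preimages under $g$ form two matchings on
$\{1,\dots,n\}$. Their union has no odd cycle, so it can be properly
$2$-coloured. Each colour occurs once in each pair, so some colour class $Q$
has exactly $m$ points. Both $Q$ and $Qg$ consist of one point from each pair,
whence $Q=Pa$ and $Qg=Pb$ with $a,b\in M$. Then $agb^{-1}$ stabilizes $P$. Thus
\[ S_n=M\,(S_m\times S_{n-m})\,M \]
for every $n\ge2$. By induction, $S_n$ is a cube of length at most
$n\lceil\log n\rceil$ whose entries $t_i$ are transpositions. An even
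permutation uses an even number of the $t_i$, and $t_it_j=(t_i\tau)(\tau t_j)$
for $\tau=(1,2)$. Hence $A_n=\prod_i\{1,t_i\tau\}\{1,\tau t_i\}$, which
proves $(*)$.

Now suppose that $G$ is classical. Since $(*)$ passes to the simple quotient,
we may take $G$ to be $SL(V)$, $Sp(V)$, $SU(V)$ or $\Omega(V)$, with $x$
non-central. Here $V$ has dimension $n$ over $\mathbb F_q$ (over
$\mathbb F_{q^2}$ in the unitary case). We regard odd-dimensional orthogonal
groups in characteristic $2$ as symplectic groups, so that the bilinear or
hermitian form, if there is one, is non-degenerate. Call $v\in G$ {\it small}
if $v-1$ has rank at most $4$.

Let $B=UT$ be a Borel subgroup, with unipotent radical $U$ and torus $T$. Let
$m\le n^2$ be the length of the longest element $w_0$ of the Weyl group $W$,
and consider the Bruhat decomposition $G=\bigcup_{w\in W}UT\dot wU$. Put
$L_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$ for each pair of opposite root
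subgroups. Then $U$ is a product of $m$ root subgroups, and $T$ is the product
of the groups $T\cap L_\alpha$ over the fewer than $n$ simple roots. Every
$w\in W$ is a subword of a fixed reduced word for $w_0$, and the simple
reflection in $\alpha$ has a representative in $L_\alpha$. So $G$ is a product
of at most $3m+n\le4n^2$ of the groups $L_\alpha$ (compare \cite{LNS1}).

Each $L_\alpha$ is an image of $SL_2(q)$, $SL_2(q^2)$ or $SU_3(q)$, so has
order at most $q^8$. It fixes all but at most four vectors of a standard basis
of $V$, so its elements are small. By Lemma \ref{cube}, $G$ is a cube of length
$O(n^2\log q)=O(\log|G|)$ with small entries.

It remains to show that every small $v$ lies in $K(x)^{O(1)}$. The small
elements generate $G$, so we may take for $y$ a small element not commuting
with $x$. Then $u\ne1$, and $u-1$ has rank at most $8$. Thus
$R=V(u-1)+V(v-1)$ has dimension at most $12$, and the common fixed space $F$ of
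$u$ and $v$ has codimension at most $12$. There is a decomposition
\[ V=E\oplus E',\qquad \dim E=24,\qquad R\le E,\qquad E'\le F. \]
Indeed, in the linear case choose $E'\le F$ of dimension $n-24$ with
$E'\cap R=0$, and then a complement $E$ containing $R$. In the other cases
$F=R^\perp$, and $R$ lies in a non-degenerate subspace of dimension at most
$2\dim R$. Enlarge this to a non-degenerate subspace $E$ of dimension $24$, and
put $E'=E^\perp$.

The elements of $G$ which preserve $E$ and act trivially on $E'$ form a
quasisimple group $H$, equal to $SL(E)$, $Sp(E)$, $SU(E)$ or $\Omega(E)$. It
contains $u$ and $v$. Moreover $u$ is not central in $H$, since $u\ne1$ and $u$
fixes a non-zero vector of $E$. Lemma \ref{cover}, applied to $H$, now gives
$v\in K(u)^{k(24)}\subseteq K(x)^{2k(24)}$. This proves $(*)$ in the last
remaining case.
\end{proof}

\end{document}
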